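# A short proof of metric gluing for Liouville quantum gravity wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Miller proved that, for every $\gamma\in(0,2)$, a $\gamma$-quantum wedge cut by an independent SLE curve is the metric gluing of its pieces. We give a short proof. Near every point of the interface there is a metric ball of almost comparable radius that avoids the interface. Packing such balls shows that the glued distance along a path of length $r$ is at most $r^{1-o(1)}$, and a first moment bound then gives equality of the two metrics. The proof uses no estimate on quantum boundary length and no geodesics.

## 1. Introduction

Fix $\gamma\in(0,2)$. Let $Q=2/\gamma+\gamma/2>2$, let $d_\gamma$ be the dimension of $\gamma$-Liouville quantum gravity (LQG), and put $\xi=\gamma/d_\gamma$. We write $D_h$ and $\mu_h$ for the LQG metric and area measure of a field $h$. Closures are taken in $\mathbb C$.

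**Theorem 1** (Hughes–Miller [HM, Theorem 1.3]). *Let $\mathfrak w^-,\mathfrak w^+>0$ and $\mathfrak w=\mathfrak w^-+\mathfrak w^+$. If $\mathfrak w\ge\gamma^2/2$, let $(\mathbb H,h,0,\infty)$ be a quantum wedge of weight $\mathfrak w$. Otherwise let it be a single bead of such a wedge, with area $\mathfrak a>0$ and boundary lengths $\mathfrak l^-,\mathfrak l^+>0$. Let $\eta$ be an independent $\mathrm{SLE}_{\gamma^2}(\mathfrak w^--2;\mathfrak w^+-2)$ from $0$ to $\infty$ with force points $0^\pm$. Let $\mathcal U$ be the set of components of $\mathbb H\setminus\eta$. Almost surely:*

*(a) $D_h$ extends to a continuous metric on $\overline{\mathbb H}$, and each $D_{h|_U}$, $U\in\mathcal U$, extends to a continuous metric on $\overline U$.*

*(b) For all $x,y\in\bigcup_{U}\overline U$, a set which contains $\mathbb H$,*
$$
D_h(x,y)=\inf\sum_{i=1}^n D_{h|_{U_i}}(x_{i-1},x_i). \tag{1}
$$
*The infimum is over finite chains $x=x_0,\dots,x_n=y$ with $x_{i-1},x_i\in\overline{U_i}$ and $U_i\in\mathcal U$.*

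The quantum lengths on the two sides of $\eta$ agree [She, DMS]. So the right side of (1) is the metric obtained by gluing the pieces along $\eta$ according to quantum length. As in [GM1, Theorem 1.5] and [HM, §6], a side with several components is treated as the disjoint union of their closures.

### Previous proofs

Gwynne and Miller [GM1] proved the theorem for $\gamma=\sqrt{8/3}$, using estimates for Brownian surfaces. Hughes and Miller [HM] extended their strategy to all $\gamma\in(0,2)$. To my knowledge this is the only earlier proof of the general case.

That strategy cuts $\eta$ into segments of equal quantum length and counts the segments hit by a geodesic. It requires comparing distance, area and boundary length. In [HM] this involves:

- an analysis of boundary thick points and a bound on distance in terms of boundary length;
- a lower bound on the area near a boundary arc, proved with coupled flow lines;
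- a topological count of the segments that meet a metric ball;
- results on the existence and number of geodesics.

### What is new

The proof below needs none of these steps. It has two parts.

1. **A gluing criterion** (Proposition 2). It applies to a deterministic length metric with almost regular volume growth. Its main hypothesis is a corkscrew condition: within internal distance $r$ of each interface point there is a ball of radius $r^{1+\varepsilon}$ that misses the interface.
2. **One estimate on Whitney squares** (Lemma 3). It gives both the corkscrew condition and the continuous extension to the boundary, including the marked points.

No result of [HM] is used. The external inputs are listed in §2, and all of them are also inputs to [HM].

Several ideas are borrowed. The first moment bound over the independent curve comes from [GM1]. That paper also compares the volumes of disjoint balls, in order to count crossings; here the comparison bounds the glued distance directly. Dyadic chaining and short circuits around annuli are standard tools [DFGPS]. The welding argument for positive definiteness in §5 is that of [HM, §3.5].

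## 2. Inputs

For a length metric $D$ and an open set $V$, let $D^V$ be the internal metric, that is, the infimum of the $D$-lengths of paths in $V$. We write $\mathcal B_D(z,r)$ for open metric balls and $B(z,r)$ for Euclidean ones. For metrics on $\mathbb H$, balls are understood as subsets of $\mathbb H$.

**(I1) The metric** [DDDF, GM2, GM3]. Let $h$ be a Gaussian free field (GFF) plus a continuous function on a domain. Then $D_h$ is a length metric that induces the Euclidean topology on the open domain. Almost surely it satisfies:

- *Locality:* $D_{h|_V}=D_h^V$, for a fixed open set $V$.
- *Weyl scaling:* adding any continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$.
- *Covariance:* a fixed conformal map $\phi$ is an isometry from $D_{h\circ\phi+Q\log|\phi'|}$ to $D_h$.

Covariance also holds when two such fields are related by a random dilation. Indeed, by Fubini's theorem each of them satisfies it for Lebesgue-almost every dilation, so both can be compared with a common third embedding.

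**(I2) Bulk estimates.** Let $h$ be a whole-plane GFF with mean zero on the unit circle. Let $K_1,K_2$ be disjoint compact connected subsets of a domain $V$, neither a single point.

- The $D_h^V$-diameter of $K_1$ has finite moments of all orders $p<4d_\gamma/\gamma^2$ [DFGPS, Theorem 1.8].
- The distance $D_h^V(K_1,K_2)$ has finite moments of all real orders [DFGPS, Theorem 1.9].

Moreover, by [AFS, Theorem 1.1] and [DFGPS, Theorem 1.7], the pair $(D,\mu)=(D_h,\mu_h)$ almost surely has the following property.

> **(V)** There is $b>0$ such that, for every compact $K$ in the domain, every $\varepsilon>0$ and all sufficiently small $r$,
> $$r^{d_\gamma+\varepsilon}\le\mu(\mathcal B_D(z,r))\le r^{d_\gamma-\varepsilon}\quad\text{and}\quad \mathcal B_D(z,r)\subset B(z,r^b)\qquad\text{for all }z\in K.$$

Adding a continuous function changes lengths and areas by locally bounded factors. So (V) also holds for a GFF plus a continuous function on $\mathbb H$, with compact $K\subset\mathbb H$.

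**(I3) Wedges and the cutting theorem** [DMS, §4 and Theorem 1.2]. Let $h^F$ be the free-boundary GFF on $\mathbb H$. Write $h^F_t(0)$ for its average on the semicircle $|z|=t$, and normalize by $h^F_1(0)=0$. These averages form a Brownian motion in $\log t$. The lateral part $h^{\rm lat}=h^F-h^F_{|\cdot|}(0)$ has a dilation-invariant law.

A wedge of weight at least $\gamma^2/2$ is *thick*. A wedge of smaller weight is *thin*: it is a Poissonian chain of *beads*, whose intensity measure we call $\mathsf M$. For unconditioned beads, "almost surely" refers to $\mathsf M$, or equivalently to all beads of a thin wedge at once.

A thick wedge or a bead has an embedding in $(\mathbb H,0,\infty)$ of the form
$$
g=h^{\rm lat}+X_{\log|\cdot|}-Q\log|\cdot|, \tag{2}
$$
where $X$ is a continuous process independent of $h^{\rm lat}$. Almost surely,
$$
X_t\le-|t|^{1/3}\quad\text{eventually as }t\to-\infty,\text{ and for a bead also as }t\to+\infty. \tag{3}
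$$
Indeed, $X$ decreases linearly at these ends, except at weight $\gamma^2/2$. At that weight, $-X_{-t}$ is a multiple of a three-dimensional Bessel process, which eventually exceeds $t^{1/3}$.

The *cutting theorem* says that an independent $\mathrm{SLE}_{\gamma^2}(\mathfrak w^--2;\mathfrak w^+-2)$ cuts a wedge of weight $\mathfrak w$ into wedges of weights $\mathfrak w^-$ and $\mathfrak w^+$. If the original wedge is thin, one draws an independent curve in each bead.

**(I4) The curve.** The curve $\eta$ is simple and continuous and tends to $\infty$; see [MS, Theorem 1.3]. Each $U\in\mathcal U$ is a Jordan domain in the sphere, bounded by an arc of $\eta$ and a real interval. The closures $\overline U$ cover $\mathbb H$. By continuity of $\eta$, only finitely many of them meet a given compact subset of $\mathbb H$.

By [GM1, Lemma B.1], there is $\alpha>0$ such that for each compact $K\subset\mathbb H$,
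$$
\mathbb P[\eta\cap B(z,s)\neq\varnothing]\le C_K\,s^\alpha\qquad(z\in K,\ s>0). \tag{4}
$$

## 3. A gluing criterion

In this section the metric is deterministic and only $\eta$ is random.

**Proposition 2.** *Let $D$ be a length metric on $\mathbb H$ that induces the Euclidean topology, extends continuously to $\overline{\mathbb H}$, and satisfies (V) for some Borel measure $\mu$. Suppose that almost surely, for every $U\in\mathcal U$, the metric $D^U$ extends continuously to $\overline U$ and the following holds.*

> **(C)** *For every compact $K\subset\mathbb H$, every $\varepsilon>0$ and all sufficiently small $r$, each $x\in\partial U\cap K$ admits a point $y\in U$ with*
> $$D^U(x,y)\le r\quad\text{and}\quad\mathcal B_D(y,r^{1+\varepsilon})\subset U.$$

*Let $\widetilde D$ be the gluing of the metrics $D^U$, defined by chains as in (1). Then almost surely $\widetilde D=D$ on $\bigcup_U\overline U$.*

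**Proof.** We begin with three observations.

- We have $D\le\widetilde D$, since $D\le D^U$ on each $\overline U$.
- The function $\widetilde D$ is finite and continuous on $\mathbb H\times\mathbb H$. Indeed, if $z_k\to z\in\mathbb H$, then for large $k$ the point $z_k$ lies in one of the finitely many $\overline U$ that contain $z$. Hence $\widetilde D(z_k,z)\to0$. Finiteness follows because $\mathbb H$ is connected.
- If a path in $\mathbb H$ avoids $\eta$, except possibly at its last point, then the $\widetilde D$-distance between its endpoints is at most its $D$-length. In particular, if $\mathcal B_D(y,s)$ misses $\eta$, then it is contained in $\mathcal B_{\widetilde D}(y,s)$.

**Step 1: glued balls have large volume.** Fix a compact $K\subset\mathbb H$ and $\varepsilon>0$. Let $z\in K$ and let $r$ be small. All points chosen below lie in a fixed compact neighbourhood of $K$, which meets only finitely many $\overline U$. So the threshold for $r$ does not depend on $z$.

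There is a point $y$ with $\widetilde D(z,y)\le 2r/3$ such that $\mathcal B_D(y,(r/3)^{1+\varepsilon})$ misses $\eta$. If $\mathcal B_D(z,r/3)$ misses $\eta$, take $y=z$. Otherwise follow a path of length less than $r/3$ from $z$ until it first hits $\eta$, and apply (C) at the hitting point with $r/3$ in place of $r$.

This ball around $y$ lies in $\mathcal B_{\widetilde D}(z,r)$. By (V), its mass is at least $(r/3)^{(1+\varepsilon)(d_\gamma+\varepsilon)}$. Since $\varepsilon$ was arbitrary, we obtain, for every $\varepsilon>0$ and all small $r$,
$$
\mu(\mathcal B_{\widetilde D}(z,r))\ge r^{d_\gamma+\varepsilon}\qquad(z\in K). \tag{5}
$$

**Step 2: packing.** Suppose $x$ and $y$ are joined by a path in $K$ of $D$-length at most $r$. Put $N=\lfloor\widetilde D(x,y)/(2r)\rfloor$. By continuity of $\widetilde D$, the path contains points $z_0,\dots,z_N$ with $\widetilde D(x,z_j)=2rj$.

The balls $\mathcal B_{\widetilde D}(z_j,r)$ are disjoint. Since $D\le\widetilde D$, they all lie in $\mathcal B_D(x,2r)$. So (5) and (V) give $(N+1)\,r^{d_\gamma+\varepsilon}\le(2r)^{d_\gamma-\varepsilon}$. Therefore, for all small $r$ and all such $x,y$,
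$$
\widetilde D(x,y)\le 2r(N+1)\le 2^{d_\gamma+1}r^{1-2\varepsilon}. \tag{6}
$$

**Step 3: a first moment bound.** Fix a deterministic path in $\mathbb H$ from $x$ to $y$ of finite $D$-length $L$. Cut it into $n$ arcs of length $L/n$, and let $N_n$ be the number of arcs that meet $\eta$. For large $n$, each arc lies in a Euclidean ball of radius $(L/n)^b$, by (V). So (4) gives $\mathbb E N_n=O(n^{1-\alpha b})$.

Apply (6), with $\varepsilon=\alpha b/4$, to the arcs that meet $\eta$, and apply the third observation to the others. Almost surely, for all large $n$,
$$
\widetilde D(x,y)\le L+2^{d_\gamma+1}N_n\,(L/n)^{1-\alpha b/2}.
$$
The last term has expectation $O(n^{-\alpha b/2})$. By Fatou's lemma its lower limit is almost surely zero. Thus $\widetilde D(x,y)\le L$ almost surely.

Apply this to a minimizing sequence of paths for each pair of points in a countable dense subset of $\mathbb H$. By continuity, $\widetilde D=D$ on $\mathbb H$. Finally, each $x\in\overline U$ is a $D^U$-limit of points of $U$, hence a limit of those points for both $D$ and $\widetilde D$. So the equality holds on $\bigcup_U\overline U$. ∎

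## 4. The boundary of a wedge

**Lemma 3.** *Let $g$ be a thick wedge or a bead, embedded as in (2). Almost surely:*

*(i) $D_g$ extends continuously to $\overline{\mathbb H}$. For a bead, it extends continuously to $\overline{\mathbb H}\cup\{\infty\}$.*

*(ii) For every compact $I\subset\mathbb R\setminus\{0\}$, every $\varepsilon>0$ and all sufficiently small $r$, each $x\in I$ admits $y\in\mathbb H$ such that $D_g(x,y)\le r$ and $\mathcal B_{D_g}(y,r^{1+\varepsilon})$ is relatively compact in $\mathbb H$.*

Positive definiteness of the extension is proved in §5.

**Proof.** Tile $\mathbb H$ by the Whitney squares
$$S=[j\ell,(j+1)\ell]\times[\ell,2\ell],\qquad j\in\mathbb Z,\quad \ell=\ell(S)\in2^{\mathbb Z}.$$
Let $S^*$ be the concentric open square of twice the side length. If $z\in S$ and $w\in S^*$, then $|z-w|<3\ell$, $|z|\ge\ell$ and $|w|\ge\ell/2$. Hence
$$
|z|/7<|w|<4|z|. \tag{7}
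$$
For a field $\psi$, define
$$
\Delta_\psi(S)=\sup_{u,v\in S}D_\psi^{S^*}(u,v),\qquad
R_\psi(S)=\sup_{u,v\in S}\frac{D_\psi^{S^*}(u,v)}{D_\psi(u,\partial S^*)+D_\psi(v,\partial S^*)}.
$$
Both are determined by $\psi|_{S^*}$. Adding a constant to $\psi$ does not change $R_\psi(S)$.

**Step 1: one square.** Let $S_0=[0,\frac14]\times[\frac14,\frac12]$. We claim that
$$
\mathbb E\big[\Delta_{h^F}(S_0)^{1/\xi}\big]<\infty\quad\text{and}\quad\mathbb E\big[R_{h^F}(S_0)^p\big]<\infty\ \text{ for all }p>0. \tag{8}
$$

First let $\psi$ be a whole-plane GFF. Place four thin open rectangles in $S_0^*\setminus S_0$ in the shape of a # surrounding $S_0$. For each rectangle, take the internal distance between two fixed segments, one in each protruding end. Let $\Lambda$ be the sum of these four distances.

The union of four such crossings is connected and separates $S_0$ from $\partial S_0^*$. Every path from $S_0$ to $\partial S_0^*$ meets it. So for $u,v\in S_0$,
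$$
D_\psi^{S_0^*}(u,v)\le D_\psi(u,\partial S_0^*)+\Lambda+D_\psi(v,\partial S_0^*).
$$
Thus $R_\psi(S_0)\le1+\Lambda/D_\psi(S_0,\partial S_0^*)$, which has all positive moments by (I2). Also by (I2), $\Delta_\psi(S_0)$ has a finite moment of some order greater than $1/\xi$, because $1/\xi=d_\gamma/\gamma<4d_\gamma/\gamma^2$.

By the Markov property we can couple the fields so that $h^F-\psi$ is a Gaussian harmonic function on $\mathbb H$. Its supremum norm on $S_0^*$ has Gaussian tails, by Fernique's theorem. Weyl scaling and Hölder's inequality now give (8).

**Step 2: all squares.** In the unit half-disc, $h^F$ has covariance $-\log|z-w|-\log|z-\bar w|$. So if $x\in\mathbb R$ and $B(x,s)\subset B(0,1)$, then as fields on the unit half-disc,
$$
h^F(x+s\,\cdot)\overset{d}{=}h^F+G_s,
$$
where $G_s$ is an independent centred Gaussian of variance $2\log(1/s)$.

Let $\mathcal W$ be the set of Whitney squares that meet $B(0,1/8)$. Each $S\in\mathcal W$ equals $x+sS_0$ for such a pair $(x,s)$, with $s=4\ell(S)$. By (I1), $R_{h^F}(S)$ has the same law as $R_{h^F}(S_0)$, and
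$$
\mathbb E\big[\Delta_{h^F}(S)^{1/\xi}\big]=s^Q\,\mathbb E[e^{G_s}]\;\mathbb E\big[\Delta_{h^F}(S_0)^{1/\xi}\big]=C\,\ell(S)^{Q-1}.
$$
There are $O(2^n)$ squares of side $2^{-n}$ in $\mathcal W$. Put $\beta=\xi(Q-2)/2>0$ and $Z=\sup_{S\in\mathcal W}\ell(S)^{-\beta}\Delta_{h^F}(S)$. Bounding the supremum by a sum gives
$$
\mathbb E[Z^{1/\xi}]\le C\sum_{n\ge0}2^{-n(Q-2)/2}<\infty. \tag{9}
$$
Likewise, (8) with $p>1/\delta$ shows that $\sup_{S\in\mathcal W}\ell(S)^\delta R_{h^F}(S)$ is almost surely finite, for each $\delta>0$.

Dilation by $2$ preserves the tiling and the law of $h^F$ modulo constants. So both suprema remain finite when taken over the squares that meet any given bounded set. The function $g-h^F$ is continuous on $\overline{\mathbb H}\setminus\{0\}$. By (7) and Weyl scaling, almost surely, for every compact $K\subset\overline{\mathbb H}\setminus\{0\}$ and every $\delta>0$ there is $C<\infty$ with
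$$
\Delta_g(S)\le C\,\ell(S)^\beta\quad\text{and}\quad R_g(S)\le C\,\ell(S)^{-\delta}\qquad\text{whenever }S\cap K\ne\varnothing. \tag{10}
$$

**Step 3: proof of (i).** By the triangle inequality, it suffices to show that $D_g(z,w)\to0$ when $z,w\in\mathbb H$ tend to the same boundary point.

The hyperbolic segment $[z,w]$ lies on a vertical line or on a semicircle centred on $\mathbb R$. So the number of Whitney squares of a given size that it meets is bounded by an absolute constant. Summing (10) over these squares gives
$$
D_g(z,w)\le C\Big(\max_{[z,w]}\operatorname{Im}\Big)^{\beta}\qquad\text{if }[z,w]\subset K. \tag{11}
$$
This handles every point of $\mathbb R\setminus\{0\}$.

For the marked points, put
$$
A_k=\{z\in\mathbb H:e^k\le|z|\le e^{k+1}\},\qquad A_k^*=\{z\in\mathbb H:e^{k-2}<|z|<e^{k+3}\}.
$$
Let $Y_k$ be the diameter of $A_k$ in the internal metric on $A_k^*$ of the field $h^{\rm lat}-Q\log|\cdot|$. By covariance, the $Y_k$ all have the same law.

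The set $A_{-4}$ is hyperbolically convex and lies in $B(0,1/8)$. By (7), each square $S$ that meets it has $S^*\subset A_{-4}^*$. The same summation over squares therefore gives, with a deterministic $C$,
$$
Y_{-4}\le C\,Z\exp\Big(\xi\sup_{e^{-6}\le t\le e^{-1}}|h^F_t(0)|\Big).
$$
By (9), this has a finite moment of some positive order. By the Borel–Cantelli lemma, $Y_k$ grows at most polynomially in $|k|$.

By Weyl scaling, the $D_g$-diameter of $A_k$ is at most $Y_k\exp(\xi\max_{[k-2,k+3]}X)$. By (3), these bounds are summable as $k\to-\infty$, and for a bead also as $k\to+\infty$. Consecutive sets $A_k$ intersect, so (i) follows.

**Step 4: proof of (ii).** Use (10) and (11) with $K=I\times[0,1]$ and $\delta=\varepsilon\beta/4$. The constants below are random, but do not depend on $x\in I$ or on $r$.

By (11), $D_g(x,x+it)\le Ct^\beta$ for $t\le1$. Also $D_g(x,x+i)\ge c>0$, because the compact set $I+i$ is at positive $D_g$-distance from $\{z\in\mathbb H:\operatorname{Im}z\le1/2\}$. Put
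$$
\sigma=r^{2/\beta},\qquad\tau=\min\{t>0:D_g(x,x+it)=r\}.
$$
For small $r$ we then have $\sigma<\tau\le1$ and $D_g(x+i\sigma,x+i\tau)\ge r-Cr^2\ge r/2$.

The dyadic heights cut the segment from $x+i\sigma$ to $x+i\tau$ into $O(\log(1/r))$ pieces. Each piece lies in a Whitney square of side at least $\sigma/2$. So some piece, with endpoints $u,v$ in a square $S$, satisfies
$$
D_g^{S^*}(u,v)\ge D_g(u,v)\ge \frac{c\,r}{\log(1/r)}.
$$
By (10), $R_g(S)\le Cr^{-\varepsilon/2}$. Hence one of the two points $y\in\{u,v\}$ satisfies
$$
D_g(y,\partial S^*)\ge\frac{c\,r^{1+\varepsilon/2}}{\log(1/r)}\ge r^{1+\varepsilon}.
$$
Thus $\mathcal B_{D_g}(y,r^{1+\varepsilon})\subset S^*$. Finally, $D_g(x,y)\le r$ by the definition of $\tau$. ∎

## 5. Proof of Theorem 1

First let $h$ be a thick wedge or an unconditioned bead. The law of $\eta$ is dilation invariant, so we may embed $h$ as in (2). Put $D=D_h$. By (I2) and Lemma 3(i), $D$ satisfies (V) and extends continuously to $\overline{\mathbb H}$. By locality, applied conditionally on $\eta$, we have $D_{h|_U}=D^U$ for all $U\in\mathcal U$.

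### The pieces

Let $U\in\mathcal U$. By the cutting theorem, there is a conformal map $\phi:\mathbb H\to U$ such that $g=h\circ\phi+Q\log|\phi'|$ is a thick wedge or a bead in the embedding (2). Almost surely, Lemma 3 applies to all these fields at once.

Up to a dilation of $\mathbb H$, the map $\phi$ is determined by $\eta$, which is independent of $h$. So by (I1), $\phi$ is an isometry from $(\mathbb H,D_g)$ to $(U,D^U)$.

By Carathéodory's theorem, $\phi$ extends to a homeomorphism of the closures in the sphere. The marked points $\phi(0)$ and $\phi(\infty)$ lie in $\mathbb R\cup\{\infty\}$, and $\phi(\infty)=\infty$ if $U$ is a thick wedge. Lemma 3(i) therefore extends $D^U$ continuously to $\overline U$.

If $K\subset\mathbb H$ is compact, then $\phi^{-1}(\partial U\cap K)$ is a compact subset of $\mathbb R\setminus\{0\}$. For small $r$ and each $x\in\partial U\cap K$, Lemma 3(ii) gives $y\in U$ with $D^U(x,y)\le r$ whose $D^U$-ball of radius $r^{1+\varepsilon}$ is relatively compact in $U$. No path from $y$ of length less than $r^{1+\varepsilon}$ can then leave $U$. So $\mathcal B_D(y,r^{1+\varepsilon})\subset U$, which is (C).

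By independence and Fubini's theorem, for almost every $h$ the metric $D_h$ satisfies all the hypotheses of Proposition 2. This proves (b), and it proves (a) except for positive definiteness.

### Positive definiteness

Consider the special case $\mathfrak w^-=\mathfrak w^+=2$. Then $\eta$ is an ordinary $\mathrm{SLE}_{\gamma^2}$, so $\eta\setminus\{0\}\subset\mathbb H$. For the left component, the map $\phi$ above sends $(0,\infty)$ into $\mathbb H$.

Let $0<s<t<x$. The closed semicircles of radii $s$ and $t$ about $x$ are mapped by $\phi$ to disjoint compact subsets of $\mathbb H$, and these are at positive $D$-distance. So the $D_g$-lengths of paths in $\mathbb H$ that cross the half-annulus between the semicircles have a positive lower bound.

By Weyl scaling, this is an almost sure property of $h^{\rm lat}$, valid for all such $x,s,t$ at once. It therefore holds for every field of the form (2). The right component gives the same conclusion for $x<0$.

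Return to general weights. We have shown that each $x\in\mathbb R\setminus\{0\}$ is at positive $D$-distance from every other point of $\overline{\mathbb H}$. The same holds for $x\in\mathbb H$, since $D$ induces the Euclidean topology there. Of any two distinct points one is nonzero, so $D$ is a metric on $\overline{\mathbb H}$. Since $D^U\ge D$, each $D^U$ is a metric on $\overline U$. This proves (a).

### Beads with prescribed area and boundary lengths

Write $\mathbf v=(\mathfrak a,\mathfrak l^-,\mathfrak l^+)$. We have proved the theorem for $\mathsf M$-almost every bead, hence under $\mathsf M(\,\cdot\mid\mathbf v)$ for almost every $\mathbf v$. A conditional law is only determined for almost every $\mathbf v$, so a statement for every $\mathbf v$ requires a choice of version. We use the explicit construction with bump functions (compare [AHS, §2.6]) and check that it has no exceptional values.

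Call a length metric *good* if it satisfies the hypotheses of Proposition 2 and its extension to $\overline{\mathbb H}$ is a metric. Conclusions (a) and (b) hold almost surely for every good metric. Goodness is preserved by dilations. It is also preserved by bi-Lipschitz changes of length metric, because constants in (V) and (C) can be absorbed into $\varepsilon$ and $b$. By Weyl scaling,
$$
\text{if }D_h\text{ is good, so is }D_{h+f}\text{ for every bounded continuous }f. \tag{12}
$$

For $m\in\mathbb Z$, restrict $\mathsf M$ to $\{\sup X>m\}$, which has finite mass. Dilate so that $X$ first hits $m$ at time $0$. Then $(X_t)_{t\ge0}$ is a Brownian motion with variance parameter $2$ and constant drift, independent of the past. So on $\{|z|>1\}$ the field is a free-boundary GFF plus a deterministic function.

Choose smooth functions $f_0,f_-,f_+\ge0$ of unit Dirichlet norm, with disjoint compact supports in $\overline{\mathbb H}\cap\{|z|>1\}$. Take $f_0$ supported in $\mathbb H$. Take $f_\pm$ nonzero somewhere on $\pm(0,\infty)$ and zero on the opposite half-line. Then
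$$
h=h'+t_0f_0+t_-f_-+t_+f_+,
$$
where the $t_i$ are independent standard Gaussians, independent of $h'$. By (12), $D_{h'}$ is almost surely good.

Given $h'$, the length $\mathfrak l^\pm$ depends only on $t_\pm$ and has positive derivative in it. The area has positive derivative in $t_0$. So $t\mapsto\mathbf v$ is a diffeomorphism onto an open set. The change of variables formula gives a conditional density $p(\mathbf v\mid h')$ at every $\mathbf v$, equal to zero outside that set.

To condition on $\mathbf v$, one weights the measure of $h'$ by $p(\mathbf v\mid h')$ and solves for $t$. Restricting the result to $\{m<\sup X\le m+1\}$ and summing over $m$ defines a measure $\mathsf M_{\mathbf v}$ for every $\mathbf v$, with $\mathsf M=\int\mathsf M_{\mathbf v}\,d\mathbf v$. The bead with parameters $\mathbf v$ has law proportional to $\mathsf M_{\mathbf v}$.

Weighting preserves null sets, so $D_{h'}$ is still almost surely good. By (12), $D_h$ is good $\mathsf M_{\mathbf v}$-almost everywhere, for every $\mathbf v$. This completes the proof of Theorem 1. ∎
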